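\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathrm U(1)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrX}{\mathscr X}
\newcommand{\Hcomp}{\fH_{\mathrm{comp}}}
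\newcommand{\Hdiff}{\fH_{\mathrm{diff}}}
\newcommand{\Hatom}{\fH_{\mathrm{atom}}}
\newcommand{\Hray}[1]{\fH_{\mathrm{atom}}^{[#1]}}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Atomic Pythagorean representations: a short proof]
{A short proof of the classification of atomic Pythagorean representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometry from a finite-dimensional Hilbert space into the sum of two copies of itself gives representations of Thompson's groups $F,T,V$ and of the Cuntz algebra.
Brothier and Wijesena split these into a diffuse and an atomic part, and wrote the atomic part, for the three groups, as a finite sum of irreducible monomial representations.
We give a short self-contained proof of their results.
It rests on one norm inequality, one convergent subsequence, and the fact that $F$ preserves the order of the Cantor space.
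The proof also finds all equivalences between the building blocks, including an exceptional one for $T$.
\end{abstract}

\maketitle

\section*{Introduction}

Thompson's groups $F\subset T\subset V$ act on binary sequences by changing prefixes \cite{CFP}.
Jones found a general way to build their unitary representations from a small amount of data \cite{Jones}.
In the case studied by Brothier and Jones \cite{BJ} the data is a \emph{Pythagorean module} (P-module): a Hilbert space $\fH$ with two operators $A,B$ such that
\[A^*A+B^*B=\id_\fH.\]
It produces a representation $\Pi^\cO(\fH)$ of the Cuntz algebra $\cO$ and, by restriction, representations $\Pi^X(\fH)$ of $X=F,T,V$.

\medskip
{\bf\underline{Outline of the article.}}
We reprove the two main theorems of Brothier and Wijesena \cite{BW}, which describe $\Pi^X(\fH)$ when $\fH$ has finite dimension.
Section \ref{sec:prelim} recalls the constructions, Section \ref{sec:decomp} proves the decomposition theorem, and Section \ref{sec:classif} proves the classification theorem.
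Beyond the usual descriptions of $F,T,V$ and basic Hilbert space theory we use only Schur's lemma.

\medskip
{\bf\underline{Statement of the main results.}}
\begin{center}{\bf Throughout, $\fH$ is a finite-dimensional P-module.}\end{center}
A \emph{sub-module} is a closed subspace invariant under $A$ and $B$, and it is \emph{irreducible} if it is minimal among the non-zero ones.
The \emph{complete sub-module} $\Hcomp$ is the sum of a maximal family of pairwise orthogonal irreducible sub-modules of $\fH$.
We will see that it does not depend on the family.

{\bf Diffuse and atomic parts.}
A \emph{ray} is an infinite binary sequence $x$.
Its prefix of length $n$ is $x_n$, and $[x]$ is the class of rays sharing a tail with $x$.
A word $u$ acts on $\xi\in\fH$ by reading $u$ from left to right and applying $A$ for each $0$ and $B$ for each $1$; the result is written $u\xi$.
We say that $\xi$ is \emph{contained} in $x$ if $\norm{x_n\xi}=\norm\xi$ for all $n$, and \emph{annihilated} by $x$ if $\norm{x_n\xi}\to0$.
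For a periodic ray $p$ put
\begin{align*}
\Hray p&:=\operatorname{span}\{\xi\in\Hcomp:\ \xi\text{ is contained in some }x\in[p]\},\\
\Hdiff&:=\{\xi\in\Hcomp:\ \xi\text{ is annihilated by every ray}\},
\end{align*}
and let $\Hatom$ be the span of all the $\Hray p$.
Both $\fH$ and $\Pi^X(\fH)$ are called \emph{atomic} if $\Hatom=\Hcomp$.

{\bf The models.}
A non-empty word is \emph{prime} if it is not a proper power.
Fix a set $W$ of representatives of the prime words modulo cyclic permutation.
For $w\in W$ of length $d$ and $\varphi$ in the unit circle $\U$, the P-module $m_{w,\varphi}$ has orthonormal basis $e_1,\dots,e_d$.
Setting $e_{d+1}:=\varphi e_1$, its operators are given by
\[(Ae_j,Be_j)=\begin{cases}(e_{j+1},0)&\text{if the $j$th digit of $w$ is $0$,}\\ (0,e_{j+1})&\text{if the $j$th digit of $w$ is $1$.}\end{cases}\]

\begin{letterthm}\label{thm:A}
For $X=F,T,V,\cO$ we have the following, where $[p]$ ranges over the classes of periodic rays.
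\begin{enumerate}[i.]
\item $\Hcomp$ contains every irreducible sub-module of $\fH$, and $\Pi^X(\fH)\cong\Pi^X(\Hcomp)$.
\item There are orthogonal decompositions into sub-modules
\[\Hcomp=\Hatom\oplus\Hdiff=\bigoplus_{[p]}\Hray p\oplus\Hdiff.\]
For $w\in W$, the module $\Hray{w^\infty}$ is a direct sum of modules $m_{w,\varphi}$ with $\varphi\in\U$. In particular it is zero if $|w|>\dim\fH$.
\item $\Pi^X(\fH)\cong\Pi^X(\Hatom)\oplus\Pi^X(\Hdiff)\cong\bigoplus_{[p]}\Pi^X(\Hray p)\oplus\Pi^X(\Hdiff)$.
\end{enumerate}
\end{letterthm}

{\bf Atomic representations.}
For $X=F,T,V$ let $X_x$ be the stabiliser of the ray $x$, called a \emph{parabolic subgroup}.
If $w\in W$ and $x\in[w^\infty]$, then the slope $g'(x)$ of any $g\in X_x$ is a power of $2^{|w|}$ (see Lemma \ref{lem:basis}).
Thus each $\varphi\in\U$ gives a character of $X_x$:
\[\chi_\varphi^x(g):=\varphi^k\quad\text{where } g'(x)=2^{k|w|}.\]

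\begin{letterthm}\label{thm:B}
Let $X=F,T,V$, let $w,v\in W$ and $\varphi,\mu\in\U$, and put $p=w^\infty$.
\begin{enumerate}[i.]
\item If $(X,|w|)\ne(F,1)$, then $\Pi^X(m_{w,\varphi})$ is irreducible and equivalent to $\Ind_{X_p}^X\chi^p_\varphi$.
\item If $|w|=1$, put $q=10^\infty$ for $w=0$ and $q=01^\infty$ for $w=1$. Then
\[\Pi^F(m_{w,\varphi})\cong\chi_\varphi^p\oplus\Ind_{F_q}^F\chi_\varphi^q,\]
where the first summand has dimension one and the second is irreducible.
\item If $X=V$ or $|w|\ge2$, then $\Pi^X(m_{w,\varphi})\cong\Pi^X(m_{v,\mu})$ if and only if $(w,\varphi)=(v,\mu)$.
\item If $X=F,T$ and $|w|=1$, then $\Pi^X(m_{w,\varphi})\cong\Pi^X(m_{v,\mu})$ if and only if either $(w,\varphi)=(v,\mu)$, or $|v|=1$ and $\varphi=\mu=1$.
\item The representations $\Ind_{X_x}^X\chi_\lambda^x$, with $x$ eventually periodic and $\lambda\in\U$, are irreducible. Each atomic representation of $X$ is a finite direct sum of them.
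\end{enumerate}
\end{letterthm}

Items iii and iv differ in one respect from the arXiv version of \cite{BW}, to which all our references point.
There they are worded as sufficient conditions, their converses are used later, and the exception $\varphi=\mu=1$ is made for $F$ alone.
It has to be made for $T$ as well: $\Pi^T(m_{0,1})$ and $\Pi^T(m_{1,1})$ are both the permutation representation on the dyadic points of the circle.
With this amendment, the first corollary of \cite{BW} takes the following form.

\begin{lettercor}\label{cor:C}
Let $\fH,\fK$ be atomic P-modules and $X=F,T,V,\cO$.
\begin{enumerate}[i.]
\item $\Pi^X(\fH)$ is irreducible if and only if $\Hcomp\cong m_{w,\varphi}$ for some $(w,\varphi)$ with $(X,|w|)\ne(F,1)$.
\item For $X=V,\cO$ we have $\Pi^X(\fH)\cong\Pi^X(\fK)$ if and only if $\Hcomp\cong\fK_{\mathrm{comp}}$. For $X=F,T$ the same holds once every summand $m_{1,1}$ is replaced by $m_{0,1}$.
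\end{enumerate}
\end{lettercor}

{\bf\underline{Comparison with earlier work.}}
The proof has three steps.

The first is the passage from $\fH$ to $\Hcomp$.
In \cite[Proposition 2.4]{BW} this takes a compactness argument followed by a decay estimate along the tree; see \cite{BW24,BSW} for later results on complete sub-modules.
We derive it from Lemma \ref{lem:meet}.
The statement of that lemma, and this way of using it, are due to Davidson, Kribs and Shpigel \cite[Lemma 4.1, Corollary 4.2]{DKS}, who treat general row contractions.
They select a sequence of words through a series of estimates and pass to a limit.
We replace this by a single inequality for the norm of a product of two projections.
It is close in spirit to the description of the commutant of $\cO$ by compression to $\fH$ in \cite{BJKW}.

The second step is the dichotomy between diffuse and atomic modules (Proposition \ref{prop:dichotomy}).
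Taking an accumulation point of the vectors $x_n\xi$, and getting periodicity from orthogonality, are ideas from \cite[Lemma 2.9, Proposition 2.10]{BW}.
There, a ray containing the accumulation point is then built digit by digit.
We let the tails of $x$ converge along the same subsequence, and their limit is the required ray.
The subspaces $\scrH_x$ that we use are the atoms of Dutkay, Haussermann and Jorgensen \cite{DHJ}.

The third step concerns the groups.
In \cite{BW} one finds cyclic vectors and computes their matrix coefficients, treats $(X,|w|)=(F,1)$ apart, and then appeals to the Mackey--Shoda criterion and to the fact that parabolic subgroups are self-commensurating.
We use instead a basis indexed by rays.
Such bases are well known for $\cO$ \cite{BrJo,DP}, and for $\varphi=1$ they were used for Thompson's groups in \cite{BP,GP}.
One statement about intertwiners of $F$ (Proposition \ref{prop:intertwiner}) then gives irreducibility and inequivalence for all three groups.
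The square-summability argument behind it goes back to Mackey \cite{Mackey}.
No commensurators appear, because an order-preserving map has no periodic points other than its fixed points.

\section{Preliminaries}\label{sec:prelim}

{\bf Convention.}
Hilbert spaces are complex, direct sums are orthogonal, and $\cong$ denotes unitary equivalence, for P-modules as well as for representations.

\subsection{Rays}
Let $\cC$ be the compact space of rays, ordered lexicographically.
We write $x=x_n\cdot{}_nx$ and call ${}_nx$ a \emph{tail} of $x$.
The set $I_u$ of rays with prefix $u$ is a \emph{standard dyadic interval} (sdi).
Each class of eventually periodic rays contains $w^\infty$ for exactly one $w\in W$.
Since $w$ is prime, the ray $p=w^\infty$ satisfies
\begin{equation}\label{eq:prime}
{}_ip={}_jp\iff i\equiv j \pmod{|w|}.
\end{equation}
Let $\bar x\in\R/\Z$ be the point with binary expansion $x$.
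The map $x\mapsto\bar x$ sends each of $[0^\infty]$ and $[1^\infty]$ bijectively onto the set of dyadic points.
If two distinct rays have the same image, then one is in $[0^\infty]$ and the other is in $[1^\infty]$.
In particular the map is injective on every class.

\subsection{Thompson's groups and their parabolic subgroups}
Two partitions $(I_{u_i})_{i=1}^n$ and $(I_{u'_i})_{i=1}^n$ of $\cC$ define a homeomorphism
\begin{equation}\label{eq:g}
g:u_iz\mapsto u_i'z\qquad(z\in\cC),
\end{equation}
with \emph{slope} $g'(u_iz):=2^{|u_i|-|u_i'|}$.
These maps form the group $V$, which preserves every class $[x]$.
Its elements preserving the order form $F$, and those preserving the associated cyclic order form $T$.
The formula $g\bar x:=\overline{gx}$ defines an action of $T$ on $\R/\Z$.
It identifies $F$ with the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and slopes in $2^\Z$ \cite{CFP}.
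The following facts are standard.

\begin{lemma}\label{lem:groups}
\begin{enumerate}[i.]
\item For non-empty words $u,u'$ there is $g\in T$ with $g(uz)=u'z$ for all $z\in\cC$. If the same digits occur in $u$ and in $u'$, we can take $g\in F$.
\item For $X=F,T,V$ and $w\in W$ the class of $p=w^\infty$ is one $X$-orbit, unless $(X,|w|)=(F,1)$. In that case it consists of the two orbits $\{p\}$ and $[p]\setminus\{p\}$.
\item If $F_x=F_y$, then $\bar x=\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of i.}
Cut the complements of $I_u$ and $I_{u'}$ into equally many sdi's and match them in cyclic order, starting from $I_u$ and $I_{u'}$.
There are rays to the left (resp.\ right) of $I_u$ exactly when $1$ (resp.\ $0$) occurs in $u$.
So under the second hypothesis we can match the left parts and the right parts separately.

\textit{Proof of ii.}
Two rays of $[p]$ can be written $uz$ and $u'z$ with $u,u'$ as long as we like.
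If neither ray is constant, we may assume that both digits occur in each of $u,u'$.
Now apply item i, and note that $F$ fixes $0^\infty$ and $1^\infty$.

\textit{Proof of iii.}
Suppose $\bar x\ne\bar y$ and, by symmetry, $\bar y\ne0$.
Take a closed interval $J\subset(0,1)$ with dyadic endpoints that avoids $\bar x$ and has $\bar y$ in its interior.
The element $0z\mapsto00z,\ 10z\mapsto01z,\ 11z\mapsto1z$ of $F$ has no fixed point in $(0,1)$.
Rescaled affinely to $J$ and extended by the identity, it gives an element of $F$ that fixes $x$ and moves $y$.
\end{proof}

\subsection{Pythagorean representations}
Let $\fH^{(n)}$ be the direct sum of copies of $\fH$ indexed by the words of length $n$, so that $\fH^{(0)}=\fH$.
Embed $\fH^{(n)}$ isometrically in $\fH^{(n+1)}$ by replacing each entry $\xi$ at $u$ with $A\xi$ at $u0$ and $B\xi$ at $u1$.
Let $\scrH$ be the completion of the increasing union.
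For $i=0,1$, moving each entry from $u$ to $iu$ defines an isometry $S_i$ of $\scrH$, and $S_0S_0^*+S_1S_1^*=1$.
The Cuntz algebra $\cO$ is the universal $C^*$-algebra generated by two such isometries, so we obtain a representation $\Pi^\cO(\fH)$.

Put $S_u:=S_{i_1}\cdots S_{i_n}$ for $u=i_1\cdots i_n$. Then
\begin{equation}\label{eq:levels}
\sum_{|u|=n}S_uS_u^*=1,\qquad \fH^{(n)}=\bigoplus_{|u|=n}S_u\fH,\qquad S_u^*\xi=u\xi\quad(\xi\in\fH).
\end{equation}
We view $\scrH$ as a P-module with operators $S_0^*,S_1^*$, having $\fH$ as a sub-module.
For $g$ as in \eqref{eq:g} set $\sigma(g):=\sum_iS_{u_i'}S_{u_i}^*$.
This is a unitary representation of $V$ \cite{Birget,Nek}, and $\Pi^X(\fH)$ is its restriction to $X=F,T,V$.
It satisfies
\begin{equation}\label{eq:action}
\sigma(g)S_u=S_{u'}\quad\text{whenever } g(uz)=u'z\text{ for all }z\in\cC.
\end{equation}
This is the construction of \cite{BJ,BW}: the limit there runs over all finite binary trees, among which the complete ones are cofinal, and $\tau_u$ in \cite{BW} is our $S_u^*$.

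For a sub-module $\fK\subset\fH$, let $\sub\fK\subset\scrH$ be the closure of $\bigcup_n\fK^{(n)}$.
It is invariant under the $S_i$ and $S_i^*$, and it carries $\Pi^X(\fK)$.
If $\fK,\fL$ are orthogonal sub-modules, then $\fK^{(n)}\perp\fL^{(n)}$ for all $n$. Hence
\begin{equation}\label{eq:sum}
\Pi^X(\fK\oplus\fL)\cong\Pi^X(\fK)\oplus\Pi^X(\fL)\qquad(X=F,T,V,\cO).
\end{equation}

\section{Decomposition of P-modules}\label{sec:decomp}

\subsection{The complete sub-module}
We start with a short proof of the lemma of Davidson, Kribs and Shpigel.

\begin{lemma}\label{lem:meet}
If $\scrX\subset\scrH$ is a non-zero sub-module, then $\scrX\cap\fH\ne\{0\}$.
\end{lemma}

\begin{proof}
Let $P,P_n,Q$ be the orthogonal projections onto $\fH,\fH^{(n)},\scrX$, and take a unit vector $\eta\in\scrX$.
Every $S_u^*\eta$ lies in $\scrX$, so \eqref{eq:levels} gives
\[\norm{P_n\eta}^2=\sum_{|u|=n}\norm{PS_u^*\eta}^2\le\norm{PQ}^2\sum_{|u|=n}\norm{S_u^*\eta}^2=\norm{PQ}^2.\]
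The left side tends to $1$, hence $\norm{QP}=\norm{PQ}=1$.
As $\dim\fH<\infty$, some unit vector $\xi\in\fH$ has $\norm{Q\xi}=1$, that is, $\xi\in\scrX$.
\end{proof}

\begin{proposition}\label{prop:comp}
We have $\sub{\Hcomp}=\scrH$, and $\Hcomp$ contains every irreducible sub-module of $\fH$.
\end{proposition}

\begin{proof}
The space $\sub{\Hcomp}^\perp$ is a sub-module of $\scrH$.
If it were non-zero, it would meet $\fH$ in a non-zero sub-module by Lemma \ref{lem:meet}.
This would contain an irreducible sub-module orthogonal to $\Hcomp$, against maximality.
So $\sub{\Hcomp}=\scrH$, and Lemma \ref{lem:meet} applies with $\Hcomp$ in place of $\fH$.
Hence every irreducible sub-module meets $\Hcomp$ non-trivially, and therefore lies in it.
\end{proof}

\subsection{Vectors contained in rays}
For a ray $x$ set $\scrH_x:=\bigcap_nS_{x_n}\scrH$.
We have $\norm{S_u^*\xi}=\norm\xi$ exactly when $\xi\in S_u\scrH$.
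Thus $\fH\cap\scrH_x$ is the set of vectors of $\fH$ contained in $x$.

\begin{observation}\label{obs}
\begin{enumerate}[i.]
\item If $x\ne y$, then $\scrH_x\perp\scrH_y$.
\item $S_u\scrH_x=\scrH_{ux}$. The operator $S_{x_n}^*$ maps $\scrH_x$ isometrically onto $\scrH_{{}_nx}$, and $S_u^*$ vanishes on $\scrH_x$ if $u$ is not a prefix of $x$.
\item If $\eta\in\fH$ is annihilated by $x$, then $\eta\perp\scrH_x$.
\end{enumerate}
\end{observation}

The first two items hold because the $S_u$ with $|u|=n$ are isometries with orthogonal ranges.
The third follows from $\langle\xi,\eta\rangle=\langle S_{x_n}^*\xi,S_{x_n}^*\eta\rangle$, valid for $\xi\in\scrH_x$ and all $n$.

\begin{proposition}\label{prop:dichotomy}
If $\fH$ is irreducible, then either all its vectors are annihilated by every ray, or $\fH\cong m_{w,\varphi}$ for some $w\in W$ and $\varphi\in\U$.
\end{proposition}

\begin{proof}
Suppose that $\xi\in\fH$ is not annihilated by $x$, so that $\norm{S_{x_n}^*\xi}$ decreases to some $c>0$.
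By compactness, the pairs $(S_{x_n}^*\xi,{}_nx)$ converge along a subsequence $(n_k)$ to some $(\eta,y)\in\fH\times\cC$.
For fixed $j\ge0$ and large $k$ we have $x_{n_k+j}=x_{n_k}y_j$, whence
\[\norm{S_{y_j}^*\eta}=\lim_k\norm{S_{x_{n_k+j}}^*\xi}=c.\]
So $\eta$ is a non-zero vector contained in $y$.
By Observation \ref{obs}, the spaces $\fH\cap\scrH_z$, where $z$ ranges over the tails of $y$, are non-zero and pairwise orthogonal.
Hence $y$ has finitely many tails, and one of them is $p=w^\infty$ with $w\in W$.

Now $S_w^*$ is an isometry of the non-zero finite-dimensional space $\fH\cap\scrH_p$.
Take a unit eigenvector $e$, with eigenvalue $\varphi\in\U$.
By \eqref{eq:prime} and Observation \ref{obs}, the vectors $e_j:=S_{p_{j-1}}^*e$ with $1\le j\le|w|$ are orthonormal and obey the relations defining $m_{w,\varphi}$.
They span a sub-module, which must be $\fH$.
\end{proof}

\begin{remark}\label{rem:model}
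In $m_{w,\varphi}$ the vector $e_j$ is contained in ${}_{j-1}p$, where $p=w^\infty$.
The prefix of length $|w|$ of this ray acts as $\varphi$ times the projection onto $\C e_j$.
So a non-zero sub-module contains one $e_j$, and then all of them.
Thus $m_{w,\varphi}$ is irreducible and atomic.
\end{remark}

\subsection{Atomic and diffuse parts}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Item i is Proposition \ref{prop:comp}.
For item ii, sort the irreducible summands of $\Hcomp$ according to Proposition \ref{prop:dichotomy}.
Let $\mathfrak D$ be the sum of those of the first kind, and $\mathfrak A_w$ the sum of those equivalent to $m_{w,\varphi}$ for some $\varphi$.
By Remark \ref{rem:model},
\[\mathfrak D\subset\Hdiff\quad\text{and}\quad\mathfrak A_w\subset\Hray{w^\infty}\quad(w\in W).\]
The spaces on the left span $\Hcomp$.
Those on the right are pairwise orthogonal subspaces of $\Hcomp$ by Observation \ref{obs}.
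So all these inclusions are equalities, which proves item ii.
Item iii now follows from \eqref{eq:sum}.
\end{proof}

\section{Classification of atomic representations}\label{sec:classif}

Fix $w\in W$ and $\varphi\in\U$, put $p=w^\infty$, and let $(\sigma,\scrH)$ be built from $m_{w,\varphi}$.

\subsection{A basis indexed by rays}

\begin{lemma}\label{lem:basis}
There is an orthonormal basis $(\delta_x)_{x\in[p]}$ of $\scrH$ such that $\sigma(g)\delta_x$ is a power of $\varphi$ times $\delta_{gx}$, for all $g\in V$ and $x\in[p]$.
If $gx=x$, then $g'(x)$ is a power of $2^{|w|}$ and $\sigma(g)\delta_x=\chi_\varphi^x(g)\delta_x$.
\end{lemma}

\begin{proof}
If $u$ is the suffix of $w$ starting at the $j$th digit, then $e_j=S_uS_u^*e_j=\varphi S_ue_1$.
Hence the vectors $S_ue_1$, with $u$ any word, span a dense subspace of $\scrH$, and $e_1=\varphi S_we_1$.

For $x\in[p]$ let $a(x)$ be the shortest word with $x=a(x)p$.
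By \eqref{eq:prime}, the words $u$ with $x=up$ are exactly the $a(x)w^k$ with $k\ge0$.
Put
\[\delta_x:=S_{a(x)}e_1=\varphi^kS_{a(x)w^k}e_1\in\scrH_x.\]
These vectors are orthonormal by Observation \ref{obs}.
Every $S_ue_1$ is a multiple of one of them, so they form a basis.

Let $g\in V$. For $k$ large there is a word $u'$ with $g(a(x)w^kz)=u'z$ for all $z\in\cC$.
Taking $z=p$ shows that $u'=a(gx)w^l$ for some $l\ge0$.
By \eqref{eq:action},
\[\sigma(g)\delta_x=\varphi^kS_{u'}e_1=\varphi^{k-l}\delta_{gx}.\]
If $gx=x$, then $g'(x)=2^{(k-l)|w|}$, which gives the last assertion.
\end{proof}

\subsection{Intertwiners}
Let $\tilde\sigma$ and $(\tilde\delta_y)_{y\in[v^\infty]}$ be the representation and the basis attached to a second model $m_{v,\mu}$.

\begin{proposition}\label{prop:intertwiner}
Let $\theta$ be a bounded intertwiner from $\Pi^F(m_{w,\varphi})$ to $\Pi^F(m_{v,\mu})$, and suppose that $\langle\theta\delta_x,\tilde\delta_y\rangle\ne0$.
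Then $\bar x=\bar y$, and either
\begin{enumerate}[(a)]
\item $x=y$ and $(w,\varphi)=(v,\mu)$; or
\item $\{w,v\}=\{0,1\}$ and $\varphi=\mu=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in F_x$. For every $n\ge 0$,
\begin{equation}\label{eq:coeff}
\langle\theta\delta_x,\tilde\delta_y\rangle=\langle\theta\sigma(g^n)\delta_x,\tilde\sigma(g^n)\tilde\delta_y\rangle.
\end{equation}
So the coefficients of $\theta\delta_x$ at the rays $g^ny$ all have the same non-zero modulus.
If $gy\ne y$, the sequence $(g^ny)_n$ is strictly monotone, and these coefficients are not square-summable.
Hence $F_x\subset F_y$, and the same argument for $\theta^*$ gives $F_x=F_y$.
Then $\bar x=\bar y$ by Lemma \ref{lem:groups}.iii, and $\chi_\varphi^x=\chi_\mu^y$ by \eqref{eq:coeff} with $n=1$.

We evaluate both characters at one element.
Write $x=up$, with $u$ so long that $y\notin I_u$ unless $y=x$.
By Lemma \ref{lem:groups}.i there is $h\in F$ with $h(wwz)=wz$ for all $z\in\cC$.
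Let $g\in F$ act by $uz\mapsto uh(z)$ on $I_u$ and trivially elsewhere.
Then $g\in F_x$ and $\chi_\varphi^x(g)=\varphi$.
If $x=y$, then $w=v$ and $\chi_\mu^y(g)=\mu$, so (a) holds.
If $x\ne y$, then $\chi^y_\mu(g)=1$, so $\varphi=1$, and $\mu=1$ by symmetry.
Moreover $\bar x=\bar y$ forces $\{w,v\}=\{0,1\}$, so (b) holds.
\end{proof}

\subsection{Decomposition of atomic representations}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textit{Proof of i, ii and v.}
Let $x\in[p]$ and consider the closed span of the $\delta_y$ with $y$ in the orbit $Xx$.
By Lemma \ref{lem:basis} it is the direct sum, over $X/X_x$, of the translates of the line $\C\delta_x$, on which $X_x$ acts by $\chi_\varphi^x$.
In other words it carries $\Ind_{X_x}^X\chi_\varphi^x$.

Take an operator on this subspace commuting with $X$, and extend it by zero to $\scrH$.
Proposition \ref{prop:intertwiner} with $(v,\mu)=(w,\varphi)$ shows that it is diagonal, since case (b) cannot occur.
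Its diagonal entries are constant on the orbit because it commutes with $X$.
So $\Ind_{X_x}^X\chi_\varphi^x$ is irreducible by Schur's lemma.
Items i and ii now follow from the list of orbits in Lemma \ref{lem:groups}.ii.
Item v follows from Theorem \ref{thm:A}, as every eventually periodic ray lies in some $[w^\infty]$.

\textit{Proof of iii and iv.}
Suppose $(w,\varphi)\ne(v,\mu)$.
By Proposition \ref{prop:intertwiner} there is no non-zero $X$-intertwiner between the two representations, except possibly when the models are $m_{0,1}$ and $m_{1,1}$.
By Lemma \ref{lem:basis} these two give the permutation representations on $[0^\infty]$ and $[1^\infty]$.
The map $x\mapsto\bar x$ identifies both $T$-sets with the set of dyadic points, so the representations are equivalent for $X=F,T$.

It remains to see that a $V$-intertwiner $\theta$ between these two is zero.
Suppose $\langle\theta\delta_x,\tilde\delta_y\rangle\ne0$.
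As $x\ne y$, we can let $g\in V$ swap the two halves of an sdi that contains $y$ but not $x$, and fix all other rays.
Then $gx=x$, so $\langle\theta\delta_x,\tilde\delta_{gy}\rangle\ne0$ as well.
Proposition \ref{prop:intertwiner} gives $\overline{gy}=\bar x=\bar y$.
This is impossible, since $gy$ and $y$ are distinct rays of the same class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $X=F,T,V$. By Theorem \ref{thm:A}, $\Pi^X(\fH)$ is a finite direct sum of blocks $\Pi^X(m_{w,\varphi})$, so item i follows from Theorem \ref{thm:B}.
We have just seen that the commutant of a block has dimension one or two, and that inequivalent blocks have no non-zero intertwiner.
Hence the number of blocks equivalent to a given one is determined by the dimension of the space of intertwiners from it to $\Pi^X(\fH)$.
This gives item ii.
Finally, irreducibility for $V$ implies irreducibility for $\cO$, and equivalence for $\cO$ implies equivalence for $V$.
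Together with Theorem \ref{thm:A} this settles the case $X=\cO$.
\end{proof}

\end{document}
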